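\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\def\Rr{\mathbb R}
\def\p{\partial}
\def\na{\nabla}
\def\les{\lesssim}
\def\eps{\varepsilon}
\def\s{\mathfrak s}
\def\fp{\mathfrak p}
\def\fo{\mathfrak o}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cK{\mathcal K}
\def\cT{\mathcal T}
\def\cX{\mathcal X}
\def\cF{\mathcal F}
\def\cE{\mathcal E}
\def\wt{\widetilde}

\title{Blow-up with bounded slope for the Muskat problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

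\begin{document}
\begin{abstract}
We consider the two-phase Muskat problem with surface tension for graphs over $\Rr^d$. The scaling of the problem preserves the slope of the interface, and it has been asked whether a solution can be continued as long as its slope is bounded. We show that, for smooth Lipschitz graphs in high dimension, it cannot. For suitable viscosity ratios we construct self-similar solutions whose maximal slope is {\it constant in time} and bounded independently of $d$, whose curvature blows up like $(T-t)^{-1/3}$, and which become a cone at time $T$. The proof uses $1/d$ as a semiclassical parameter. In the limit the profile solves an ordinary differential equation with a sonic point. We find a smooth solution of this equation by shooting between two resonances, and we show that it persists in finite dimension.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Muskat problem}
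Two immiscible fluids with viscosities $\mu^\pm>0$ fill a porous medium. At time $t$ they occupy the regions
\[
\Omega^\pm_t=\{(x,y)\in\Rr^d\times\Rr:\ \pm(y-\eta(t,x))>0\}.
\]
Their velocities and pressures obey Darcy's law,
\begin{equation}\label{darcy}
\mu^\pm u^\pm=-\na_{x,y}p^\pm,\qquad \cnx_{x,y}u^\pm=0\quad\text{in }\Omega_t^\pm,
\end{equation}
and $u^\pm$ vanishes at infinity. On the interface $y=\eta(t,x)$,
\begin{equation}\label{bc}
\p_t\eta=u^\pm\cdot(-\na\eta,1),\qquad p^--p^+=-\s\cnx\Big(\frac{\na\eta}{\sqrt{1+|\na\eta|^2}}\Big),
\end{equation}
where $\s>0$ is the surface tension. This is the model without gravity. It is also the model with gravity and equal densities, once the hydrostatic pressure has been subtracted.

The system is invariant under $\eta\mapsto\lambda^{-1}\eta(\lambda^3t,\lambda x)$, which preserves $\|\na\eta\|_{L^\infty}$. H.~Q.~Nguyen \cite{Ng} proved local well-posedness for large data in all subcritical Sobolev spaces, for all $d$ and all viscosities. He asked whether a bound on the maximal slope is enough to continue the solution. For mean curvature flow the analogous statement is true, and Lipschitz entire graphs stay smooth forever \cite{EcHu}. Here we show that it fails for \eqref{darcy}--\eqref{bc}.

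\subsection{Reformulation and main result}
We use the parameters
\[
h=\frac1d,\qquad m=\frac{d\mu^+}{\mu^-}.
\]
Given a function $U$ on $\Rr^d$, let $G\phi=(\p_y\phi-\na U\cdot\na_x\phi)|_{y=U(x)}$.

\begin{prop}[{\bf Reformulation}]\label{prop:reform}
Let $w=x\cdot\na U-U$. Suppose that $\phi^\pm$ are harmonic in $\{\pm(y-U)>0\}$, decay at infinity with their gradients, and satisfy on $y=U(x)$
\begin{equation}\label{profile}
G\phi^-=\frac wh,\qquad G\phi^+=-mw,\qquad \phi^-+\phi^+=h\cnx\Big(\frac{\na U}{\sqrt{1+|\na U|^2}}\Big).
\end{equation}
Then \eqref{darcy}--\eqref{bc} is solved for $t<T$ by
\begin{equation}\label{ss}
\eta=R\,U\Big(\frac xR\Big),\qquad p^\pm=\pm\frac{\s d}{R}\,\phi^\pm\Big(\frac xR,\frac yR\Big),\qquad R(t)=\Big(\frac{3\s d^2}{\mu^-}(T-t)\Big)^{1/3}.
\end{equation}
\end{prop}
This follows by substitution, since $\p_t\eta=\s d^2(\mu^-R^2)^{-1}w(x/R)$.

\begin{theo}[{\bf Blow-up with bounded slope}]\label{theo:main}
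There exists $m_0>0$ such that for every $m\in(0,m_0)$ there are $d_0$ and $C$ with the following property. Let $d\ge d_0$, $\s>0$ and $\mu^+/\mu^-=m/d$. Then \eqref{profile} has a solution with $U\in C^\infty(\Rr^d)$ radial and $\phi^\pm$ smooth up to the interface. For some $c,v_0\in[C^{-1},C]$,
\[
|\na U|\le C,\qquad |\na^2U|+\big|U-c|x|\big|\le C\langle x\rangle^{-1},\qquad \na^2U(0)=v_0\,\mathrm{Id}.
\]
Consequently, \eqref{ss} is a smooth solution of the Muskat problem on $(-\infty,T)$ such that
\[
\|\na\eta(t)\|_{L^\infty}=\|\na U\|_{L^\infty}\le C,\qquad \|\na^2\eta(t)\|_{L^\infty}\ge \frac{1}{CR(t)},
\]
and $\eta(t,x)\to c|x|$ uniformly as $t\to T$.
\end{theo}
Every H\"older seminorm of $\na\eta$ blows up at time $T$. The interface does not overturn or intersect itself, and there is no rigid boundary. To our knowledge this is the first singularity of this kind for the Muskat problem with surface tension.

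The solution is a narrow finger of the less viscous fluid, closed up by capillarity. When $d$ is large, harmonic functions relax very quickly in the radial direction. The outer pressure then becomes a local function of the interface, and the inner pressure depends only on the height. If the inner fluid were inviscid, the limiting profile would have a vertical tangent, as in a degenerate neckpinch \cite{AnVe}. The pressure needed to expel the inner fluid tilts this tangent, and the profile is a graph.

The limiting equation degenerates at one radius, which we call the sonic point. There the limit $d\to\infty$ is singular. The linearized operator behaves like $h\p_s-\gamma_*(s-s_*)$, so its inverse loses a factor $h^{-1/2}$. The error made by the limiting profile is $O(h)$, and the nonlinear terms are tame, so this loss is affordable.

\begin{rema}\label{rema:scope}
Theorem \ref{theo:main} answers the question of \cite{Ng} in the negative within the class of smooth Lipschitz graphs. Our interface grows linearly, so it does not lie in the spaces $H^s(\Rr^d)$ of \cite{Ng}. We expect that a truncation, combined with shooting on finitely many unstable modes, gives a blow-up from compactly supported data. We do not prove this. The threshold $d_0$ is not explicit, and we make no claim for $d=1,2$, for one fluid, or for $\s=0$.
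\end{rema}
\begin{rema}
The reflection $y\mapsto-y$ exchanges $\mu^+$ and $\mu^-$. Also, by starting at a very negative time, one sees that blow-up occurs from data with arbitrarily small curvature.
\end{rema}

\subsection{Prior results}
With surface tension, the large-data theory of \cite{Ng} was extended by Chen, Hu and Q.-H.~Nguyen \cite{CHN} to slopes with a logarithmic modulus of continuity. Theorem \ref{theo:main} shows that, for Lipschitz graphs, no continuation criterion can do without some information beyond the size of the slope. Global solutions under smallness assumptions were obtained in \cite{Laz,DoKw}. The closest constructions to ours are the {\it forward} self-similar solutions of Agrawal and Patel \cite{AgPa} and Wan and Yang \cite{WaYa}, which smooth out a nearly flat corner or cone. Pinch-off in finite or infinite time was proved for a lubrication model in \cite{CENV}. For self-similar graphs under the related surface diffusion flow, see \cite{RyWh}.

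Without surface tension, for $d=1$ and equal viscosities, a solution continues while its slope is bounded and uniformly continuous \cite{CGSV}, and it is global if the slope is less than one \cite{Cam}. Singularities are known to arise after overturning \cite{CCFG}, by self-intersection \cite{Splash}, and for interfaces in contact with a rigid bottom \cite{Zla}.

Our method has several sources. We select a smooth trajectory through a sonic point by shooting between consecutive resonances. This idea is due to Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} and to Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}, who used it for compressible implosions. Taking the inverse dimension as a small parameter is familiar in general relativity \cite{EST}.

Section \ref{sec:DN} expands the pressures for large $d$. Section \ref{sec:ode} constructs the limiting profiles. Section \ref{sec:lin} inverts the linearized operator, and Section \ref{sec:proof} proves Theorem \ref{theo:main}. Appendix \ref{app} contains the computation at the sonic point.

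\begin{nota}
We set $\ell=\langle x\rangle=e^s$ and $b=|x|^2/\ell^2=1-e^{-2s}$. Smooth radial functions of $x$ are the same as smooth functions of $s\ge0$. The space $H^j_\alpha$ has the norm
\[
\|f\|_{j,\alpha}^2=\|\ell^\alpha f\|^2_{L^2(0,\infty)}+\|\p_s^j(\ell^\alpha f)\|^2_{L^2(0,\infty)}.
\]
Weights always satisfy $|\alpha|\le3$. An integer $K\ge10$ will be fixed in Section \ref{sec:lin}. Constants never depend on $h$, which is assumed small. We write $\Op(a)=a(s,-ih\p_s)$ and use the composition formula and the $L^2$ bound for semiclassical operators \cite[Chapter 4]{Zwo}.
\end{nota}

\section{Results on the Neumann-Dirichlet operators}\label{sec:DN}
\subsection{A model elliptic problem}
For a radial function $U$ we put
\[
v=\frac{U_s}{\ell},\qquad w=b\ell v-U,\qquad W=\sqrt{1+bv^2},\qquad \sigma=\frac{v}{\ell W}.
\]
Then $\na U=vx/\ell$ and $h\cnx(\na U/W)=(1+hb\p_s)\sigma$. Since $b(0)=0$, the inverse $\cT=(1+hb\p_s)^{-1}$ needs no boundary condition. An energy estimate bounds its norm on $H^j_\alpha$ by $1+C_jh$. We also use $\cT_0=(1-h\p_s)^{-1}$, which integrates from $+\infty$.

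We call a smooth profile $\bar U$ {\it admissible} if $\bar v$ is bounded above and below by positive constants, $\bar w>0$, and for some $c>0$ all $s$-derivatives of $\bar v-c$ and of $\bar w$, including order zero, are $O(\ell^{-2})$. In this section $\bar U$ is admissible, and $v=\bar v+\dot v$ with $\|\dot v\|_{K,0}$ small.

Flatten the interface by $y=U+h\ell\zeta$. Choose $\eps_0\ll\inf\bar v$ and a smooth function $\vartheta$ with $\vartheta(t)=t$ for $|t|\le\eps_0$ and $|\vartheta|\le2\eps_0$. Define
\begin{gather*}
D=D_v=h\p_s-(v+\vartheta(h\zeta))\p_\zeta,\qquad B_v\phi=(\phi_\zeta-bvD\phi)|_{\zeta=0},\\
L^\pm_v\phi=D(bD\phi)+c^\pm D\phi+\phi_{\zeta\zeta},\qquad c^-=1-2h,\quad c^+=1.
\end{gather*}
With $\rho=|x|^2/2$, the Laplacian of $\Rr^d\times\Rr$ on functions radial in $x$ is $2\rho\p_\rho^2+d\p_\rho+\p_y^2$. In the layer $h|\zeta|\le\eps_0$ we have $D=h\ell^2\p_\rho|_y$. Hence in this layer $L_v^-$ is $h^2\ell^2$ times the Laplacian of $\Rr^{d}\times\Rr$, and $L_v^+$ is $h^2\ell^2$ times the Laplacian of $\Rr^{d+2}\times\Rr$. Moreover $B_v=h\ell G$.

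For a small $\gamma>0$, and on either of the quadrants $\{s>0,\ \pm\zeta>0\}$, set
\[
|f|^2_{j,\alpha}=\sum_{i\le j}\iint|\p_s^if|^2\,\Theta,\quad \Theta=\ell^{2\alpha}e^{-2\gamma\zeta},\qquad
[\phi]_{j,\alpha}=\sum_{i\le j}\big|\big(\p_s^i\phi,\ \p_s^i\phi_\zeta,\ h\sqrt b\,\p_s^{i+1}\phi\big)\big|_{0,\alpha}.
\]
The trace of $\phi$ on $\zeta=0$ is bounded in $H^j_\alpha$ by $[\phi]_{j,\alpha}$.

\begin{lemm}\label{lemm:energy}
Let $j\le K$, or let $j$ be arbitrary if $\dot v=0$. Consider
\begin{equation}\label{model}
L^\pm_v\phi=f_0+\p_\zeta f_1+D(bf_2)\quad\text{for }\pm\zeta>0,
\end{equation}
with $B_v\phi=g+f_1-bvf_2$ on $\zeta=0$ in the case $-$, and $\phi=0$ on $\zeta=0$ in the case $+$. There is a unique solution, and
\[
[\phi]_{j,\alpha}\les\|g\|_{j,\alpha}+|(f_0,f_1)|_{j,\alpha}+|\sqrt b\,\p_s^jf_2|_{0,\alpha}+h|f_2|_{j,\alpha}+|f_2|_{j-1,\alpha}.
\]
\end{lemm}
\begin{proof}
Multiply by $-\phi\Theta$ and integrate. The second order terms give $\iint(b|D\phi|^2+\phi_\zeta^2)\Theta$, up to an error $O(\gamma+h)\iint(\sqrt b|D\phi|+|\phi_\zeta|)|\phi|\Theta$. They give nothing on $s=0$, because $b(0)=0$. The drift term gives
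\[
\iint\big(\gamma(v+\vartheta)+O(h)\big)\phi^2\Theta
\]
plus nonnegative boundary terms on $s=0$ and $\zeta=0$. For small $\gamma$ the error is absorbed. This proves the case $j=0$. The proof still works if a smooth function of $s$ of size $O(h)$ is added to $c^\pm$.

Now apply $\p_s^j$. Derivatives that fall on $v$ produce sources of the form \eqref{model}. By the Sobolev inequality in $s$, they are controlled by $[\phi]_{j-1,\alpha}+|f_2|_{j-1,\alpha}$. When $i\ge1$ derivatives fall on $b$, we get $D\big(b^{(i)}\p_s^{j-i}(D\phi-f_2)\big)$. The $\zeta$ part of the outer $D$ gives a source of type $f_1$. Its part $h\p_s$ gives a source of type $f_0$, except for the term $jhb_sD\p_s^j\phi$, which we add to the drift. These sources are bounded by $h[\phi]_{j,\alpha}+[\phi]_{j-1,\alpha}+h|f_2|_{j,\alpha}+|f_2|_{j-1,\alpha}$. The estimate follows by induction.

For smooth $v$ and smooth data, \eqref{model} is a nondegenerate elliptic problem in the variables $(x,\zeta)$. It is solved by exhaustion, using the case $j=0$, and its solution is smooth. The general case follows by approximation.
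\end{proof}

A change of $v$ produces a source of the same form:
\begin{equation}\label{vary}
(L^\pm_{v}-L^\pm_{\bar v})\phi=-c^\pm\dot v\phi_\zeta-\p_\zeta(\dot v\,bD_{\bar v}\phi)-D_{v}(b\,\dot v\phi_\zeta).
\end{equation}
The corresponding term $f_1-bvf_2$ is exactly $(B_v-B_{\bar v})\phi$.

\subsection{Symbols}
Let $N(v)g$ be the trace of the solution of $L^-_v\phi=0$, $B_v\phi=g$. Let $\bar\Phi$ be this solution for $v=\bar v$ and $g=\ell\bar w$. We write $N=N(\bar v)$, and we let $N'\dot v$ be the derivative of $v\mapsto N(v)(\ell\bar w)$ at $\bar v$. In symbols we omit the bars. Set
\begin{equation}\label{beta}
\beta=\frac v2+\sqrt{\frac{v^2}4+b\xi^2-i\xi},\qquad \mathfrak n=-\frac{\ell w}{W^2\beta}\Big(\frac{1+ib\xi}{\beta}+bv\Big).
\end{equation}
Note that $\RE\beta\ge v$.

\begin{lemm}\label{lemm:symbol}
{\rm(i)} For all $j$,
\[
\|Ng-g/\bar v\|_{j,\alpha}\les h\|g\|_{j+1,\alpha},\qquad \|N'\dot v+\ell\bar w\dot v/\bar v^2\|_{j,\alpha}\les h\|\dot v\|_{j+1,\alpha-\frac12}.
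\]
{\rm(ii)} Let $g$ and $\dot v$ be supported in an interval $I\subset[\delta,\infty)$ of length at most $3$, and let $\chi\in C_c^\infty(0,\infty)$ equal $1$ near $I$. Then, uniformly under translation of $I$ and $\chi$ to the right,
\[
\|Ng-\chi\Op(1/\beta)g\|_{K,\alpha}\les_\delta h\|\cT_0g\|_{K,\alpha},\qquad \|N'\dot v-\chi\Op(\mathfrak n)\dot v\|_{K,\alpha}\les_\delta h\|\dot v\|_{K,\alpha-\frac12}.
\]
{\rm(iii)} Let $\mathcal C=\Op\big(\bar w(0)/\beta(0,\xi)^2\big)$. If $\dot v$ is supported in $[0,2\delta]$, then
\[
\|N'\dot v+\mathcal C\dot v\|_{K,\frac12}\les(\sqrt\delta+h)\|\dot v\|_{K,0}+\|\dot v\|_{K-1,0}.
\]
\end{lemm}
\begin{proof}
Freeze $s$, replace $h\p_s$ by $i\xi$, drop $\vartheta$, and replace $c^-$ by $1$. The frozen equation has the solution $e^{\Lambda\zeta}$, where $\Lambda=(\beta+ibv\xi)/W^2$, and the frozen boundary operator takes the value $\beta$ on it. We have $\RE\Lambda\ge\kappa:=v/W^2$, and $\Lambda=\kappa$ at $\xi=0$. We may assume $\gamma<\frac12\inf\kappa$. The frozen problem for $N$ is solved by $e^{\Lambda\zeta}/\beta$. By \eqref{vary}, the frozen problem for $N'$, with $\bar\Phi$ replaced by $\ell we^{\kappa\zeta}/v$, is solved by
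\[
\mathfrak k=\frac{\ell w}{i\xi W^2}\Big(e^{\kappa\zeta}-\frac{v(1+ib\xi)}{\beta}e^{\Lambda\zeta}\Big).
\]
This function is regular at $\xi=0$. Since $\beta^2-v\beta=-i\xi(1+ib\xi)$, its value at $\zeta=0$ is $\mathfrak n$. In each case we build an approximate solution from these formulas and apply Lemma \ref{lemm:energy} to the difference.

(i) Use $ge^{\kappa\zeta}/v$ and its derivative with respect to $v$. Every remaining term contains $h$, $h\p_s$ or $\vartheta(h\zeta)=O(h|\zeta|)$. In particular, $[\bar\Phi-\ell\bar we^{\kappa\zeta}/\bar v]_{j,\frac12}\les h$ for all $j$.

(ii) Use $\chi\Op(e^{\Lambda\zeta}/\beta)g$ and $\chi\Op(\mathfrak k)\dot v$. Here $\RE\Lambda\gtrsim_\delta\langle\xi\rangle$. By the composition formula, the remaining terms are $h$ times data of the form \eqref{model}. In the first case these data are obtained from $g$ by operators of order $-1$. To see this for a term of order zero, factor out $1+h\p_s$ and write $h\p_s=D+(v+\vartheta)\p_\zeta$. In the second case they are obtained from $\dot v$ by operators of order zero, apart from the error in $\bar\Phi$ just estimated. All the symbols decay faster than $e^{\gamma\zeta}$ as $\zeta\to-\infty$.

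(iii) Use the Fourier multiplier $\mathfrak k(0,\xi,\zeta)$. It is bounded and holomorphic for $\IM\xi>0$. Hence its output at $s$ depends only on the values of $\dot v$ on $[s,\infty)$, and the output is supported in $[0,2\delta]$. The functions $\mathfrak k$, $\mathfrak k_\zeta$ and $\xi\mathfrak k$ are bounded in $L^2(e^{-2\gamma\zeta}d\zeta)$, uniformly in $\xi$. The remaining terms either have coefficients of size $O(\delta+h)$, or are of the form $D(bf_2)$ with $|f_2|_{j,0}\les\|\dot v\|_{j,0}$. On their support $\sqrt b\le2\sqrt\delta$.
\end{proof}

\subsection{Expansion of the profile equation}
Write $U=\bar U+u$, so that $\dot v=u_s/\ell$ and $\dot w=w-\bar w=b\ell\dot v-u$. Let $\cX$ be the Hilbertizable space with norm
\[
\|u\|_\cX=\|u\|_{K,\frac32}+\sqrt h\,\|\dot v\|_{K,0}+\sqrt h\,\|\cT_0\dot v\|_{K,\frac52}+h\|b\dot v_s\|_{K,-\frac12}.
\]
Let $\phi^\pm$ be the decaying harmonic functions that satisfy the first two conditions in \eqref{profile}. They are constructed below. The third condition reads $\cF(U)=0$, where
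\[
\cF(U)=(1+hb\p_s)\sigma-(\phi^-+\phi^+)|_{y=U}.
\]
The limiting equation is $F_0(U)=0$, where
\[
F_0(U)=\sigma-\frac{\ell w}{v}-m\int_s^\infty\ell vw.
\]
We denote by $\cL_0$ the derivative of $F_0$ at $\bar U$. We also set $\cL u=\cP\dot v+\cK u$, with
\[
\cP\dot v=(1+hb\p_s)\frac{\dot v}{\ell\bar W^3}-N(\ell^2b\dot v)-N'\dot v,\qquad
\cK u=N(\ell u)-m\int_s^\infty\ell(\bar w\dot v+\bar v\dot w).
\]

\begin{prop}\label{prop:expand}
There is $C_1$ such that, for every $A\ge1$ and all sufficiently small $h$, the bound $\|u\|_\cX\le Ah$ implies
\[
\cF(\bar U+u)=F_0(\bar U)+\cL u+\cE(u),\qquad\|\cE(u)\|_{K,\frac12}\le C_1h.
\]
\end{prop}
\begin{proof}
Put $z=\cT_0\dot v$. Then $\dot v=z-hz_s$ and $hb\ell z_s=(1+hb\p_s)(\ell z)-(1+hb)\ell z$. With this identity the hypothesis gives
\begin{equation}\label{sizes}
\begin{gathered}
\|\dot v\|_{K-1,\frac52}+\|\dot w\|_{K-1,\frac32}\les Ah,\qquad\|\dot w\|_{K+1,-\frac32}\les A,\\
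\|\dot v\|_{K,0}+\|\dot w\|_{K,-1}+\|\cT\dot w\|_{K,\frac32}\les A\sqrt h.
\end{gathered}
\end{equation}
Let $\theta$ be a cutoff equal to $1$ on $[-\eps_0/2,\eps_0/2]$ and supported in $(-\eps_0,\eps_0)$. Below, $(a_j)$ denotes various sequences bounded in $l^2$.

{\it Step 1: the model problem.} Let $\Phi$ be the solution that defines $N(v)(\ell w)$, and let $\Phi_1$ be its linear part in $(\dot v,\dot w)$. Lemma \ref{lemm:energy} and \eqref{vary} give $[\Phi_1]_{K-1,\frac12}\les Ah$ and $[\Phi_1]_{K,-2}\les A\sqrt h$. The difference $\Phi-\bar\Phi-\Phi_1$ solves \eqref{model}. Its sources are products of $\dot v$ with first derivatives of $\Phi_1$, and of $\dot v^2$ with $\bar\Phi_\zeta$. By the Leibniz rule,
\[
[\Phi-\bar\Phi-\Phi_1]_{K,\frac12}\les\|\dot v\|_{K,0}[\Phi_1]_{K-1,\frac12}+\|\dot v\|_{K-1,\frac52}\big([\Phi_1]_{K,-2}+\|\dot v\|_{K,0}\big)\les A^2h^{3/2}.
\]
The quadratic remainders of $(1+hb\p_s)\sigma$ and of $\int_s^\infty\ell vw$ obey the same bound in $H^K_{1/2}$. Together with Lemma \ref{lemm:symbol}(i), this gives
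\begin{equation}\label{step1}
\Big\|(1+hb\p_s)\sigma-N(v)(\ell w)-m\int_s^\infty\ell vw-F_0(\bar U)-\cL u\Big\|_{K,\frac12}\les h+A^2h^{3/2}.
\end{equation}

{\it Step 2: the lower fluid.} We have $[\Phi]_{K-1,\frac12}\les1$. The function $f=\Delta(\theta(h\zeta)\Phi)$ is supported where $h|\zeta|\ge\eps_0/2$. We use the weight $e^{-2\gamma\zeta}$, the equation for $\Phi_{\zeta\zeta}$, and the Sobolev inequality in the two variables $(s,\zeta)$. They give
\[
|f|\le e^{-c_1/h}a_j\ell^{-5/2}\quad\text{for }j\le s\le j+1,
\]
with $c_1>0$. Let $Z=|(x,y-1)|$, which is comparable to $\ell$ in the layer. For $0<\alpha<d-1$,
\[
\Delta Z^{-\alpha}=-\alpha(d-1-\alpha)Z^{-\alpha-2},\qquad GZ^{-\alpha}=\alpha(w+1)Z^{-\alpha-2}>0.
\]
So $Z^{-\alpha}$ is a barrier for the Neumann problem below the graph. Apply it to each piece of $f$, with $\alpha=1/4$ and $\alpha=3/4$, and sum. We obtain a solution of $\Delta\phi_e=-f$, $G\phi_e=0$ with $|\phi_e|\les e^{-c_1/h}a_jZ^{-1/2}$ for $Z\sim e^j$. Thus $\phi^-=\theta\Phi+\phi_e$.

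The function $\phi_e$ is harmonic for $h|\zeta|<\eps_0/2$. Interior derivative estimates for harmonic functions, of fixed order and in the supremum norm, have constants polynomial in $d$. We apply Lemma \ref{lemm:energy} to $\theta(h\zeta/\eps_1)\phi_e$, where $\eps_1<1/4$ satisfies $\gamma\eps_0\eps_1<c_1/2$. This yields
\begin{equation}\label{step2}
\|\phi^-|_{y=U}-N(v)(\ell w)\|_{K,\frac12}\les e^{-c_1/(4h)}.
\end{equation}

{\it Step 3: the upper fluid.} Let $J=\cT w$. By \eqref{sizes}, $\|J\|_{K,\frac32}\les1$ and $\|J\|_{K+1,-\frac32}\les A$. Let $\psi$ be the decaying harmonic function above the graph of $U(|x|)$ in $\Rr^{d+2}\times\Rr$ with boundary value $J$. As barriers we use the powers $-5/4$ and $-7/4$ of the distance $Z'$ to the point $(0,U(0)-1)$. They give $|\psi|\les a_j(Z')^{-3/2}$ for $Z'\sim e^j$. The relations
\[
\phi^+_y=-m(\psi+2h\rho\psi_\rho),\qquad\phi^+_\rho=mh\psi_y
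\]
are compatible. They define a harmonic function above the graph in $\Rr^d\times\Rr$, which we normalize to vanish at infinity. On the interface, $G\phi^+=-m(1+hb\p_s)J=-mw$ and $\p_s(\phi^+|_{y=U})=-m\ell(vJ-B_v\psi)$. Therefore
\begin{equation}\label{step3}
\phi^+|_{y=U}-m\int_s^\infty\ell vw=-m\int_s^\infty\ell\,(hbvJ_s+B_v\psi).
\end{equation}
It remains to show that $\|B_v\psi\|_{K-1,\frac32}\les h$.

Let $\wt\psi=\theta(h\zeta)\psi$. Then $L^+_v(\wt\psi-J)=[L_v^+,\theta]\psi-hJ_s-D(b\,hJ_s)$. The commutator is exponentially small in our norms, because of the weight $e^{-2\gamma\zeta}$ and interior estimates. Lemma \ref{lemm:energy} gives $[\wt\psi-J]_{K-1,\frac32}\les h$ and $[\wt\psi-J]_{K,-\frac32}\les Ah$. Using the second bound for $s\le1$, we deduce
\[
|(h\wt\psi_s,\wt\psi_\zeta)|_{K-1,\frac32}\les h+Ah^2\les h.
\]
Let $\Psi=\p_s^i\wt\psi$ with $i\le K-1$. Commuting, and using the equation to express $\wt\psi_{\zeta\zeta}$, we find $|L^+_v\Psi|_{0,\frac32}\les h$. Multiply $L_v^+\Psi$ by $\Psi_\zeta\Theta$ with $\alpha=3/2$ and integrate. This gives the Rellich identity
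\[
\int_{\zeta=0}\big(W^2\Psi_\zeta^2-bh^2\Psi_s^2\big)\ell^3\,ds=O(h^2).
\]
On $\zeta=0$ we have $\Psi_s=\p_s^{i+1}J$ and $B_v\psi=W^2\psi_\zeta-hbvJ_s$, so the required bound follows. Hence \eqref{step3} is $O(h)$ in $H^K_{1/2}$. With \eqref{step1} and \eqref{step2}, this proves the proposition as soon as $A^2\sqrt h\le1$.
\end{proof}

\section{The profile in infinite dimension}\label{sec:ode}
The coefficient of $\dot v$ in the local part of $\cL_0$ is
\begin{equation}\label{p0}
\fp_0(s)=\frac1{\ell\bar W^3}-\frac{\ell\bar U}{\bar v^2}.
\end{equation}
We construct a family of solutions of $F_0=0$ up to two Lagrange multipliers. The signs of these multipliers will be used in Section \ref{sec:proof}, in place of a nondegeneracy condition.

\begin{prop}\label{prop:ode}
Let $m>0$ be small. There are a rectangle $\mathcal R=[a_1,a_2]\times[-\eps,\eps]$ and a continuous function $\Xi$ on $[a_1,a_2]$ with $\Xi(a_1)>0>\Xi(a_2)$. For each $(a,\lambda_1)\in\mathcal R$ there are an admissible profile $\bar U$ and smooth functions $\omega_1,\omega_2$ that vanish for large $s$. They depend continuously on $(a,\lambda_1)$ in $C^\infty_{\rm loc}$, and the following hold uniformly on $\mathcal R$.
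\begin{enumerate}
\item[(i)] $F_0(\bar U)=\lambda_1\omega_1+\Xi(a)\omega_2$.
\item[(ii)] The function $\fp_0$ has exactly one zero $s_*$. Moreover $s_*>0$ and $\fp_0'(s_*)<0$.
\item[(iii)] $\bar w(0)<\bar v(0)^2$, and $|\na\bar U|\ge2$ wherever $\ell+\bar U\bar v\ge0$.
\item[(iv)] For each $j$ there is $j'$ such that $\cL_0u+\lambda_1'\omega_1+\lambda_2'\omega_2=f$ has a solution with $\|u\|_{j,\frac32}+|\lambda'|\les\|f\|_{j',\frac12}$.
\end{enumerate}
\end{prop}
\begin{proof}
{\it Step 1: the sonic point.} Let $r=|x|$ and $S=U_r$. The second order equation $\p_sF_0(U)=0$ is equivalent to
\begin{equation}\label{ode}
\frac{S}{r\sqrt{1+S^2}}=\frac{rw}S+p,\qquad p_r=-mSw,\qquad w=rS-U.
\end{equation}
Introduce
\[
E=mS^2,\quad g=\frac w{rS},\quad X=\frac{S}{r^3\sqrt{1+S^2}},\quad n=g(E-1)-X,\quad Q=1-g-\frac{mX}{m+E}.
\]
Then $p=r^2(X-g)$ and $U=rS(1-g)$. In this proof a dot on $E,g,X,n,Q,p$ or $\varrho$ denotes $r\,d/dr$. Differentiating these two relations gives
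\begin{equation}\label{system}
\dot E=2E\frac nQ,\qquad\dot g=-g+(1-g)\frac nQ,\qquad\dot X=-3X+\frac{mX}{m+E}\,\frac nQ.
\end{equation}
Conversely, for $m>0$ a trajectory of \eqref{system} determines $S$, $r$ and a solution of \eqref{ode}. We record that
\begin{equation}\label{facts}
Q=-\frac{v\,\fp_0}{r^2},\qquad\dot p=-Er^2g,\qquad \dot n=2X\ \text{ when }n=0,\ Q\neq0.
\end{equation}

The system \eqref{system} also makes sense for $m=0$, with $r=X^{-1/3}$. After multiplication by $Q$ it is analytic, and it has a curve of equilibria $n=Q=0$ parametrized by $X=a$. For $m=0$ the equilibrium is $g=1$, $E=a+1$, with eigenvalues
\[
0,\qquad 1,\qquad\nu=2(a+1).
\]
Let $a\in(2,\frac52)$, so that $\nu\in(6,7)$ is not an integer. Then there is a unique analytic invariant curve tangent to the eigenvector of the eigenvalue $1$. For $a$ in a compact subset of $(2,\frac52)$, it persists for small $m$ and depends continuously on $(a,m)$. It gives a solution $U_a$ of \eqref{ode} that is analytic across $Q=0$. At the crossing, $\dot Q>0$, $\dot n<0$ and $p>0$.

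For increasing $r$ the trajectory enters $\mathcal O=\{0<g<\min(1,X),\ n<0\}$. We say that $a$ is of {\it type I} if the trajectory first leaves $\mathcal O$ through $g=0$. It is of {\it type II} if the trajectory first leaves through $g=X$ or $n=0$. By \eqref{system} and \eqref{facts} these exits are transversal, so both types are open conditions in $(a,m)$. Lemma \ref{lemm:sonic} below provides $2<a^-<a^+<\frac52$ of types I and II respectively for $m=0$. From now on $a\in[a^-,a^+]$ and $m>0$ is small.

{\it Step 2: from the sonic point to the axis.} By Lemma \ref{lemm:sonic} and compactness, as $r$ decreases the trajectory reaches a radius $r_1$ where $n<0$. Up to that radius, away from the sonic point, $Q<0$. Also $g>0$, and $E$ is bounded below uniformly in $m$. Finally $g(r_1)-1$ is positive and bounded below. For small $m$ it follows that $S\ge2$ on this part and that $U(r_1)<-1$.

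For $r<r_1$, as long as $S>0$, we have $U<-1$ and hence $Q<0$. By \eqref{facts}, $n$ stays negative, so $S\le S(r_1)$. Thus $w$ and $p$ are bounded, with $w>1$ and $p>0$. The first equation in \eqref{ode} then gives $1<S/r\le C$. Hence $v$ and $\fp_0$ stay bounded above and below by positive constants. The equation is therefore regular in the variable $s$, and $U_a$ extends smoothly to $s=0$. In this region $\ell+Uv=\ell(1+US/r)<0$. At $s=0$, \eqref{ode} reads $v=w/v+p$, so $w(0)<v(0)^2$.

{\it Step 3: from the sonic point to infinity.} Start at a fixed small distance beyond the sonic point. In $\mathcal O$, and while $Q>0$, both $g$ and $E$ decrease. On the other hand $U/r$ increases because $w>0$, and $S\ge U/r$. So $E$ stays in a compact subset of $(0,\infty)$ independent of $m$. For small $m$, $Q$ therefore stays bounded below and $S\ge2$. Thus a trajectory of neither type remains in $\mathcal O$ for all larger $r$.

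In the variables $(X,E,\varrho)$, with $\varrho=g/X$, the system is smooth up to $X=0$:
\[
\dot X=-3X+O(X^2),\qquad\dot E=O(X),\qquad\dot\varrho=(E+1)\varrho-1+O(X).
\]
The line of equilibria $X=0$, $\varrho=1/(E+1)$ is normally hyperbolic. Its stable manifold \cite{Fen} is a graph $\varrho=\Gamma(X,E)$. On it, $S$ tends to a limit $c$, with $S-c=O(r^{-3})$, $w=O(r^{-2})$ and $p\to0$. The same bounds hold after applying powers of $r\p_r$. These solutions satisfy $F_0=0$. Off the stable manifold, $\varrho-\Gamma$ keeps its sign and grows. So a trajectory in $\mathcal O$ with small $X$ is of type I if $\varrho<\Gamma$, and of type II if $\varrho>\Gamma$.

Let $a''$ be the infimum of the points of type II in $[a^-,a^+]$. Let $a'\le a''$ be the supremum of the points of type I below $a''$. The points of $[a',a'']$ are of neither type. Fix a large radius $r_2$ and set $\Xi(a)=(\Gamma-\varrho)(r_2)$, for $a$ near $[a',a'']$. Then $\Xi=0$ on $[a',a'']$. There are $a_1<a'$ and $a_2>a''$, arbitrarily close to this interval, with $\Xi(a_1)>0>\Xi(a_2)$.

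{\it Step 4: the family.} For small $\lambda\in\Rr^2$, let $V_{a,\lambda}$ solve \eqref{ode} with the data $(E,\varrho-\Gamma)$ of $U_a$ at $r_2$ increased by $\lambda$. Let $\chi$ be a smooth function equal to $0$ for $r\le r_2$ and to $1$ for $r\ge r_2+1$. The residual of $(1-\chi)U_a+\chi V_{a,\lambda}$ in the equation $\p_sF_0=0$ is supported in $[r_2,r_2+1]$ and vanishes for $\lambda=0$. By Taylor's formula it equals $\lambda_1\p_s\omega_1+\lambda_2\p_s\omega_2$, where the $\omega_i$ depend continuously on $(a,\lambda)$ and vanish for $r\ge r_2+1$.

Take $\lambda_2=\Xi(a)$, so that $V_{a,\lambda}$ lies on the stable manifold, and let $\bar U$ be the glued function. If $\eps$ is small and $[a_1,a_2]$ is close to $[a',a'']$, then $\bar U$ is admissible and (i)--(iii) hold.

{\it Step 5: proof of} (iv). We differentiate the equation, which gives a linear equation of second order for $u$. Its only finite singular point is $s_*$. This is a regular singular point with exponents $0$ and $\nu+1+o(1)$ as $m\to0$, and the second exponent is not an integer. Taylor expansion followed by variation of constants gives a smooth solution for $r\le r_2$, with a finite loss of derivatives.

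As $s\to\infty$, the coefficients of $\ell^{-1}\p_s\cL_0$ converge exponentially to those of
\[
-c^{-1}(\p_s+1-mc^2)(\p_s-1).
\]
Both exponents exceed $-3/2$. Integration from infinity therefore gives a solution in $H^j_{3/2}$ for $r\ge r_2+1$.

For $\lambda=0$, $\p_s\omega_i$ is the image of $\chi\p_{\lambda_i}V$ under $\p_s\cL_0$. So the two sources $\p_s\omega_i$ change the Cauchy data across $[r_2,r_2+1]$ by independent vectors. This remains true for small $\lambda$. We choose $\lambda'$ to match the two solutions. The constant of integration is zero, since all terms decay at infinity.
\end{proof}

\section{The linearized operator}\label{sec:lin}
Fix $m$, and let $\bar U$ be one of the profiles of Proposition \ref{prop:ode}. We omit the bars. All constants are uniform on $\mathcal R$. By Lemma \ref{lemm:symbol}(ii), the symbol $\fp(s,\xi)$ of $\cP$ is given by
\begin{equation}\label{symbol}
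\ell W^3\fp=(1+ib\xi)\Big(1+\frac\varpi{\beta^2}\Big)-\frac{\mathcal A}\beta,\qquad\varpi=\ell^2wW>0,\qquad\mathcal A=b\ell^2W(\ell+Uv).
\end{equation}
One checks that $\fp(s,0)=\fp_0(s)$.

\begin{lemm}\label{lemm:ell}
If $s\ge\delta$ and $|s-s_*|\ge\delta$, then $|\ell\fp|\gtrsim_\delta\langle\xi\rangle+\ell^3\langle\xi\rangle^{-1}$. Near $s_*$, with $\mathsf x=s-s_*$,
\begin{equation}\label{normal}
\fp=e(\xi)(i\xi-\gamma_*\mathsf x)+\mathsf x(\mathfrak r_1\mathsf x+\mathfrak r_2\xi).
\end{equation}
Here $\gamma_*>0$, $e$ is elliptic of order zero, and $\mathfrak r_1,\mathfrak r_2$ are symbols of order zero.
\end{lemm}
\begin{proof}
Since $\fp(s,-\xi)=\overline{\fp(s,\xi)}$, we may take $\xi>0$. Then $-\pi/4<\arg\beta<0$ and
\[
\IM\beta=-\frac{\xi}{2\RE\beta-v}\ge-\frac\xi v.
\]
If $\mathcal A\le0$, the terms $1+ib\xi$, $(1+ib\xi)\varpi\beta^{-2}$ and $-\mathcal A/\beta$ have nonnegative imaginary parts, and the second is strictly positive. If $\mathcal A>0$, then $bv^2\ge4$ by Proposition \ref{prop:ode}(iii). Since $(1+ib\xi)/\beta$ has positive imaginary part,
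\begin{equation}\label{imag}
\IM(\beta\ell W^3\fp)\ge\xi\Big(b\RE\beta-\frac1v\Big)\gtrsim\xi\langle\xi\rangle.
\end{equation}
So $\fp$ vanishes only at $(s_*,0)$. For large $s$ we have $\mathcal A\sim\ell^3$ and $|\beta\ell W^3\fp|\ge\mathcal A-C\langle\xi\rangle^2$. Together with \eqref{imag} and the behavior $\ell W^3\fp\sim ib\xi$ for large $\xi$, this gives the lower bound.

By \eqref{p0}, $U(s_*)>0$, so \eqref{imag} holds at $s_*$. Hence $e(\xi)=\fp(s_*,\xi)/(i\xi)$ is elliptic of order zero, with $e(0)>0$. Taylor's formula gives \eqref{normal} with $\gamma_*=-\fp_0'(s_*)/e(0)$.
\end{proof}

\begin{prop}\label{prop:inverse}
There are $K\ge10$ and $C_2$ such that, for small $h$ and every $f\in H^K_{1/2}$, the equation
\[
\cL u+\lambda_1'\omega_1+\lambda_2'\omega_2=f
\]
has a solution with $\|u\|_\cX+|\lambda'|\le C_2\|f\|_{K,\frac12}$.
\end{prop}
\begin{proof}
By iteration, it suffices to solve the equation with such a bound and with an error of norm at most $\frac12\|f\|_{K,\frac12}$. We choose $K$, a small $\delta$, a large integer $k$, and $h$, in this order. Normalize $\|f\|_{K,\frac12}=1$.

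Mollify $\ell^{1/2}f$ at scale $1/k$ with a one-sided nonnegative kernel. This gives $f=f^\flat+f^\sharp$, where $f^\flat$ is smooth and
\[
\|f^\sharp\|_{K,\frac12}\le2,\qquad\|f^\sharp\|_{K-1,\frac12}\le C_K/k.
\]
For $f^\flat$ we use Proposition \ref{prop:ode}(iv) with $j=K+2$. By Lemma \ref{lemm:symbol}(i), the error is at most $C_{K,k}h$.

For $f^\sharp$ we take $\lambda'=0$. We construct $\dot v$ and set $u=-\int_s^\infty\ell\dot v$. Then, by Lemma \ref{lemm:energy},
\begin{equation}\label{lower}
\|u\|_{K,\frac32}+\|\cK u\|_{K,\frac12}\les\|\dot v\|_{K-1,\frac52}.
\end{equation}
We write $\fo$ for any quantity bounded by $C_{K,\delta}(k^{-1}+\sqrt h)$. Split $f^\sharp$ by a partition of unity into the following pieces:
\begin{itemize}
\item pieces $f_j$ supported in intervals of length at most $2$, at distance at least $\delta/2$ from $0$ and from $s_*$;
\item a piece $f_{\rm ax}$ supported in $[0,\delta]$;
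\item a piece $f_{\rm so}$ supported in $|s-s_*|\le\delta$.
\end{itemize}
In each case $\chi$ is a cutoff equal to $1$ near the support of the piece and supported in a slightly larger interval.

{\it Elliptic pieces.} Let $\dot v_j=\chi\Op(1/\fp)f_j$, and let $\ell_j$ be a value of $\ell$ on the support of $f_j$. Put $\mathfrak m_j=\langle\xi\rangle+\ell_j^3\langle\xi\rangle^{-1}$, and note that $\mathfrak m_j\ge\ell_j^{3/2}$. By Lemma \ref{lemm:ell}, $\|\Op(\mathfrak m_j)\dot v_j\|_{H^i}\les\ell_j\|f_j\|_{H^i}$ for $i\le K$, uniformly in $j$. Hence
\begin{gather*}
\|\dot v_j\|_{K,0}+\|\cT_0\dot v_j\|_{K,\frac52}+h\|\p_s\dot v_j\|_{K,-\frac12}\les\|f_j\|_{K,\frac12},\\
\|\dot v_j\|_{K-1,\frac52}\les\|f_j\|_{K-1,\frac12}+h\|f_j\|_{K,\frac12}.
\end{gather*}
Lemma \ref{lemm:symbol}(ii) and the composition formula give $\|\cP\dot v_j-f_j\|_{K,\alpha}\les h\|f_j\|_{K,\alpha}$ for $\alpha=0$ and $\alpha=1$. These two weights give exponential decay away from the support of $f_j$, so Schur's test sums the errors in $H^K_{1/2}$. By \eqref{lower}, the total error from these pieces is $\fo$.

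{\it The axis.} The operator $\mathcal C$ acts on functions on the half-line and commutes with $\p_s$. Its norm on $H^i_0$ is at most $w(0)/v(0)^2<1$, while that of $\cT$ is at most $1+C_ih$. So the equation
\[
(1+hb\p_s+\mathcal C)z=f_{\rm ax}
\]
has a solution with $\|z\|_{i,0}+h\|bz_s\|_{i,0}\les\|f_{\rm ax}\|_{i,0}$ for $i\le K$. Set $\dot v=\chi z$. The commutator with $\chi$ is $O(h)$. On $[0,2\delta]$, both $b$ and $(\ell W^3)^{-1}-1$ are $O(\delta)$. By Lemma \ref{lemm:symbol}(iii) and \eqref{lower}, the error is at most $C_K\sqrt\delta+\fo$.

{\it The sonic point.} We work on the whole line, in the variable $\mathsf x$. Fix a nonnegative $q_0\in C_c^\infty(\Rr)$ with $q_0(0)>0$. Let $q=\Op(1/e)f_{\rm so}-c_0q_0$, where $c_0$ is chosen so that $q$ is orthogonal to $e^{-\gamma_*\mathsf x^2/(2h)}$. By the Sobolev inequality, $|c_0|=\fo$. The equation
\[
hz'-\gamma_*\mathsf xz=q
\]
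then has a decaying solution. Its derivatives $z_i=z^{(i)}$ satisfy $hz_i'-\gamma_*\mathsf xz_i-i\gamma_*z_{i-1}=q^{(i)}$. We use the two identities
\begin{gather*}
h\|z_i\|_{L^2}^2+(i-\tfrac12)\gamma_*\|z_{i-1}\|_{L^2}^2=-\langle q^{(i)},z_{i-1}\rangle,\\
\|hz_i'-\gamma_*\mathsf xz_i\|_{L^2}^2=h^2\|z_i'\|_{L^2}^2+\gamma_*^2\|\mathsf xz_i\|_{L^2}^2+h\gamma_*\|z_i\|_{L^2}^2.
\end{gather*}
They hold when $q\in C_c^\infty$, since then $z\in C_c^\infty$, and the resulting bounds extend by density. For $1\le i\le K$ they give
\begin{gather}
\|z\|_{H^{i-1}}+\sqrt h\|z\|_{H^i}+\|\mathsf xz\|_{H^i}+h\|z'\|_{H^i}\les\|q\|_{H^i},\label{sub}\\
\|z_{K-1}\|_{L^2}\le\frac{\|q^{(K)}\|_{L^2}}{(K-\frac12)\gamma_*}.\label{hardy}
\end{gather}
Set $\dot v=\chi z$. The required bound in $\cX$ follows from \eqref{sub}.

We compute $\cP\dot v$ from \eqref{normal} and Lemma \ref{lemm:symbol}(ii). The errors of the calculus are $O(h\|z\|_{H^K})=O(\sqrt h)$. The last term of \eqref{normal} contributes $\mathsf x$ times bounded operators applied to $\mathsf x\dot v$ and $h\dot v'$, localized to $|\mathsf x|\le4\delta$. By \eqref{sub} with $i=K$ and $i=K-1$,
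\[
\|\cP\dot v-f_{\rm so}\|_{K,\frac12}\le C_K\delta+\fo.
\]
Finally, Lemma \ref{lemm:symbol}(i) and an integration by parts give
\[
\cK u=c_1\ell u+\int_s^\infty c_2\ell u+O(h\|z\|_{H^K}),
\]
where $c_1,c_2$ are fixed functions with bounded derivatives. All terms with fewer than $K$ derivatives on $u$ are $\fo$, by \eqref{sub} with $i=K-1$. So \eqref{hardy} yields $\|\cK u\|_{K,\frac12}\le C_*/K+\fo$, with $C_*$ independent of $K$ and $\delta$.

Altogether the error is at most
\[
\frac{C_*}K+C_K\sqrt\delta+\frac{C_{K,\delta}}k+C_{K,\delta,k}\sqrt h,
\]
which is less than $1/2$ for a suitable choice of the parameters.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}
Fix $m$ as in Proposition \ref{prop:ode} and $K$ as in Proposition \ref{prop:inverse}. Let $A=\max(1,C_1C_2)$. Take $h$ so small that Propositions \ref{prop:expand} and \ref{prop:inverse} apply and
\[
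Ah<\min\{\eps,\ \Xi(a_1),\ -\Xi(a_2)\}.
\]
The set
\[
\mathcal B=\{(u,\lambda,a)\in\cX\times\Rr^2\times[a_1,a_2]:\ \|u\|_\cX+|\lambda|\le Ah\}
\]
is convex and weakly compact. Given $(u,\lambda,a)\in\mathcal B$, we form $\bar U,\omega_i,\cL,\cE$ with the parameters $(a,\lambda_1)$. We assign to this point the set of all $(u',\lambda',a')\in\mathcal B$ such that
\[
\cL u'+\lambda_1'\omega_1+\lambda_2'\omega_2=-\cE(u),\qquad a'=\Pi\big(a+\Xi(a)-\lambda_2\big),
\]
where $\Pi$ is the projection onto $[a_1,a_2]$. This set is convex. It is nonempty by Propositions \ref{prop:expand} and \ref{prop:inverse}.

The graph of this correspondence is closed. Indeed, weak convergence in $\mathcal B$ implies convergence of the profiles in $C^{K-1}_{\rm loc}$, with uniform decay. The solutions of the elliptic problems of Section \ref{sec:DN} obey uniform bounds and are unique, by Lemma \ref{lemm:energy} or by the maximum principle. They therefore converge, and both equations pass to the limit in the sense of distributions.

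By the Kakutani--Fan theorem \cite{Fan}, there is a fixed point $(u,\lambda,a)$. The number $\Xi(a)-\lambda_2$ is positive at $a=a_1$ and negative at $a=a_2$. So the equation $a=\Pi(a+\Xi(a)-\lambda_2)$ forces $\lambda_2=\Xi(a)$. With $U=\bar U+u$, Proposition \ref{prop:ode}(i) now gives
\[
\cF(U)=\lambda_1\omega_1+\Xi(a)\omega_2+\cL u+\cE(u)=0.
\]
Thus $U$ solves \eqref{profile}.

The function $U$ is of class $C^K$. If $U\in C^{j,1/2}_{\rm loc}$ with $j\ge2$, then $w\in C^{j-1,1/2}_{\rm loc}$. Schauder theory for the Neumann problem gives $\phi^\pm\in C^{j,1/2}_{\rm loc}$ up to the interface. The last equation in \eqref{profile} then gives $U\in C^{j+2,1/2}_{\rm loc}$. Hence $U$ and $\phi^\pm$ are smooth. The functions $\phi^\pm$ decay by the proof of Proposition \ref{prop:expand}, and their gradients decay by rescaled Schauder estimates.

The stated bounds follow from the admissibility of $\bar U$, from \eqref{sizes}, and from the formulas $\na U=vx/\ell$ and $U=b\ell v-w$. In particular $v_0=v(0)=\bar v(0)+O(h)$. Proposition \ref{prop:reform} completes the proof. \qed

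\appendix
\section{The trajectory through the sonic point}\label{app}
\begin{lemm}\label{lemm:sonic}
Let $m=0$ and $a\in(2,\frac52)$.
\begin{enumerate}
\item[(i)] As $r$ decreases from the sonic point, the analytic trajectory reaches a point where $n<0$. Along the way $Q<0$ and $0<E<\infty$.
\item[(ii)] If $a$ is close to $2$, it is of type I. If $a$ is close to $\frac52$, it is of type II.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $r_*$ be the sonic radius, $t=1-r/r_*$ and $I=1-(1-t)g$. In this appendix $t$ is not the time. Then $X=a(1-t)^{-3}$ and $Q=-(t-I)/(1-t)$, and \eqref{system} becomes
\begin{equation}\label{A1}
I'=n,\qquad(t-I)E'=2En,\qquad(1-t)n=(1-I)(E-1)-a(1-t)^{-2}.
\end{equation}

{\it Step 1: Taylor coefficients.} Write $n=\sum_{k\ge1}n_kt^k$ and $E=a+1+\sum_{k\ge1}E_kt^k$. With $n_0=0$ and sums over $i,l\ge1$,
\begin{gather*}
(\nu-k)n_k=k\Theta_k-\Sigma_k,\qquad E_k=n_k+\Theta_k,\\
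\Theta_k=a(k+1)-\Big(1-\frac ak\Big)n_{k-1}+\sum_{i+l=k-1}\frac{E_in_l}{l+1},\qquad\Sigma_k=\sum_{i+l=k}\Big(2+\frac i{l+1}\Big)E_in_l.
\end{gather*}
Put $z=1/(\nu-1)\in(\frac16,\frac15)$, $e_k=zE_k$ and $\theta_k=z\Theta_k$. The recursion gives
\begin{gather*}
n_1=1-z,\qquad n_2=1-\tfrac52z(1-z),\qquad e_1=1-z^2,\qquad e_2=\tfrac74-2z-\tfrac54z^2+\tfrac52z^3,\\
3\theta_3=8-\tfrac{49}4z+\tfrac{17}2z^2-\tfrac{29}4z^3,\qquad12(1-2z)n_3=5+58z+33z^2-292z^3+160z^4,\\
24(1-3z)n_4=20+475z-1017z^2+661z^3+197z^4-400z^5-(42+192z-138z^2)n_3.
\end{gather*}
Each of these seven quantities is monotone on $[\frac16,\frac15]$. Evaluating at the endpoints gives
\begin{gather*}
n_1\in[0.8,0.834],\quad n_2\in[0.6,0.653],\quad n_3\in[1.79,2.2],\quad-n_4\in[4.31,8.85],\\
e_1\in[0.96,0.973],\quad e_2\in[1.32,1.394],\quad\theta_3\in[1.944,2.054].
\end{gather*}
Inserting these bounds in the recursion, we get $e_3\in[2.24,2.5]$, $\theta_4\in[2.49,2.77]$, $e_4\in[0,2.06]$ and $\theta_5\in[4.3,5.5]$. Let $M=-n_6$. The next two relations are
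\[
(1-4z)n_5=\big(\tfrac{17}{10}+\tfrac{19}2z-\tfrac{31}5z^2\big)|n_4|+\rho_5,\qquad(1-5z)M=\big(\tfrac53+11z-\tfrac{20}3z^2\big)n_5+\rho_6,
\]
where
\begin{align*}
\rho_5&=15(1-z)+e_3\big(\tfrac52n_1-3n_2\big)+\tfrac53e_2n_2-n_3\big(\tfrac52e_2-\tfrac54e_1\big)-4n_1\theta_4,\\
\rho_6&=\big(\tfrac{12}5e_2-\tfrac65e_1\big)n_4+e_3\big(\tfrac{11}4n_3-2n_2\big)-e_4\big(3n_1-\tfrac{10}3n_2\big)+\tfrac92n_1\theta_5-\tfrac32e_2n_3-21(1-z).
\end{align*}
The bounds above give $-0.9\le\rho_5\le3.2$ and $\rho_6\ge-2.2|n_4|$. The coefficient of $|n_4|$ lies in $[3.11,3.36]$, and that of $n_5$ is at least $3.31$. Hence $8.7|n_4|\le n_5\le165$ and $(1-5z)M\ge3.05\,n_5$. In summary, $E_1,\dots,E_5$ and $n_5$ are positive, and
\begin{equation}\label{A2}
\begin{gathered}
M\ge680,\qquad n_5\le\min(165,M/18),\qquad E_5\le\min(198,M/9),\qquad|E_6+M|\le M/10,\\
E_1\ge4.8,\qquad E_2\le8.4,\qquad E_3\le15,\qquad E_4\le12.4.
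\end{gathered}
\end{equation}
Moreover, $M\to\infty$ as $\nu\to6$.

{\it Step 2: a barrier.} Let $\bar n$ and $\bar E$ be the Taylor polynomials of degree $6$, and let $\bar I=\int_0^t\bar n$. For $t\le0.3$,
\[
\bar n/t\le1.23+n_5t^4-Mt^5.
\]
By \eqref{A2}, $\bar n$ has a first positive zero $t_0<0.3$. On $[0,t_0]$ we have $\bar I\le1.3t^2$ and $Mt^5\le1.75$. For the last bound, use $n_5\le165$ when $t\le0.2$ and $n_5\le M/18$ otherwise. Define the residuals
\[
R_1=(t-\bar I)\bar E'-2\bar E\bar n,\qquad R_2=(1-\bar I)(\bar E-1)-a(1-t)^{-2}-(1-t)\bar n.
\]
With $1\le i,l\le6$,
\begin{gather*}
R_1=-\sum_{i+l\ge7}\Big(2+\frac i{l+1}\Big)E_in_lt^{i+l}=S_--S_+,\\
tR_2'\le-(7-a)Mt^7-\sum_{i+l\ge6}\Big(1+\frac i{l+1}\Big)E_in_lt^{i+l+1}.
\end{gather*}
Here $S_\pm\ge0$ collects the terms with $\pm E_in_l>0$. On $[0,t_0]$, the terms of $S_+$ are bounded by the following multiples of $Mt^7$:
\[
\begin{array}{c|ccccccccc}
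(i,l)&(2,5)&(3,5)&(4,5)&(5,5)&(4,3)&(5,2)&(5,3)&(6,4)&(6,6)\\\hline
&1.09&0.63&0.17&0.85&0.13&0.27&0.24&0.85&5.5
\end{array}
\]
Thus $S_+\le9.8Mt^7$. The terms $(1,6)$ and $(6,1)$ give $S_-\ge13.8Mt^7$. The only negative product with $i+l=6$ is $E_2n_4$, and it contributes at most $0.16Mt^7$ to $tR_2'$. So $tR_2'\le-4.3Mt^7+0.3S_-$. We conclude that, on $(0,t_0]$,
\begin{equation}\label{A3}
R_1>0,\qquad tR_2'-R_1\le-4Mt^7.
\end{equation}
By the recursion, the coefficient of $t^7$ in $tR_2'-R_1$ is $(7-\nu)n_7$. Hence $n_7<0$, and $n_7\to-\infty$ as $\nu\to7$.

{\it Step 3: proof of} (i). For small $t>0$ we have $0<n<\bar n$. As long as this holds, $I\le\bar I<t$, and $a+1\le E\le\bar E$ because $R_1>0$. Differentiating the last equation in \eqref{A1} gives
\[
(1-t)n'=n\Big(2-E+\frac{2(1-I)E}{t-I}\Big)-2a(1-t)^{-3}.
\]
The bracket increases with $E$ and with $I$. At a first point where $n=\bar n$ we would therefore have
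\[
(1-t)(n-\bar n)'\le R_2'-\frac{1-\bar I}{t-\bar I}R_1\le R_2'-\frac{R_1}t<0,
\]
which is impossible. So $n$ vanishes before $t_0$. At that point $n'<0$, and (i) follows.

{\it Step 4: proof of} (ii). Let $\nu\to k$, where $k=6$ or $k=7$. Put $\epsilon=|n_k|^{-1/k}$, $t=\epsilon\tau$ and $I=\epsilon\wt I$. In the variable $\tau$, the coefficients of $n$ of order less than $k$ tend to zero, and the coefficient of order $k$ is $-1$. The divisors $|\nu-j|$ with $j>k$ stay bounded below. By the method of majorants, the rescaled solutions converge near $\tau=0$ to the analytic solution of
\[
\wt I'=n,\qquad(\tau-\wt I)E'=2En,\qquad n=E-\tfrac k2,\qquad n=-\tau^k+O(\tau^{k+1}).
\]
The convergence extends to every compact interval on which this solution is regular. Increasing $r$ corresponds to $\tau<0$.

If $k=7$, then $n$ becomes positive while $g$ is still close to $1$. So $a$ is of type II.

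If $k=6$, then $n<0$ for $\tau<0$, and $|\tau|\le|\tau-\wt I|\le4|\tau|$. It follows that $E\to0$ as $\tau\to-\infty$. So for $a$ close to $2$ the trajectory reaches a point where $n<0$ and $E\le\frac14$, with $r/r_*$ and $g$ close to $1$. By \eqref{facts}, $n$ has not changed sign before this point. Here $p=r^2(X-g)$ is close to $r_*^2$.

From then on, while the trajectory is in $\mathcal O$, $E$ decreases and $n\le-X$. Also $\dot p\ge-\frac14r^2X=-\frac14ar_*^3/r$. The total decrease of $p$ is therefore less than $\frac23r_*^2$, so $p\ge r_*^2/4$. The trajectory thus cannot leave $\mathcal O$ through $n=0$ or $g=X$. Since $g=ar_*^3r^{-3}-pr^{-2}$, it leaves through $g=0$, and $a$ is of type I.
\end{proof}

\end{document}
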